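# Exact Critical Behavior in the Self-Consistent Theory of the Metal-Insulator Transition for Interacting Electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze, without further approximation, the integral equation of Kuchinskii, Sadovskii, Suvorov and Erkabaev for the generalized diffusion coefficient of interacting electrons in three dimensions. For every nonzero interaction it has a unique solution and exactly one transition point. The conductivity exponent differs from the accepted value 1. It is the root $s\approx0.794$ of an explicit transcendental equation and does not depend on the interaction strength. The previously reported interval of insulating states with $D\propto\omega^{1/3}$ reduces to the transition point. We also solve the equation at low frequencies in the insulator, where it gives $D\propto\omega^2$ below a gap scale that closes with exponent $3s$, and show that this branch has no continuation to a passive response.

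## 1. Introduction

How electron interactions change the critical behavior at a disorder-driven metal-insulator transition is a long-standing question [1,2]. The interaction corrections of a weakly disordered metal [3] can be summed by the renormalization group near two dimensions [2,4]. In three dimensions most quantitative information comes from density-functional and Hartree-Fock computations [5,6]. Ref. [5], for example, finds a correlation-length exponent near 1.3.

The self-consistent theory of localization [7] gives closed equations directly in three dimensions. Without interactions its conductivity exponent is $s=1$. Other exponents have been obtained by giving the diffusion coefficient a momentum dependence [8]. Interaction effects were considered within this theory in Ref. [9], and later through its combination with dynamical mean-field theory [10].

Kuchinskii, Sadovskii, Suvorov and Erkabaev [11] included the exchange correction in the self-consistency condition itself. They studied their preferred equation, called scheme I, by matching power laws and numerically, and reached three conclusions:

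* The interaction shifts the transition but leaves $s=1$.
* Between the old and new transition points, $D\propto\omega^{1/3}$ down to zero frequency.
* Deeper in the insulator an effective gap forms, for which they found no analytic description.

The review [12] repeats these conclusions. The theory was subsequently studied numerically [13] and applied to superconductivity [14]. We know of no exact treatment of the equation.

Here we give such a treatment. It confirms that the transition is continuous, corrects the exponent and the phase diagram, and solves the gap region. The key point is that the $\omega^{1/3}$ solution found in Ref. [11] is unstable as the frequency is lowered. The rate of this instability fixes the exponent. The tools we use, monotone iteration and renewal equations [15], are standard.

## 2. Self-consistency equation and its general properties

We measure momenta in units of the cutoff $k_0$ and Matsubara frequencies in units of $D_0k_0^2$, where $D_0$ is the Drude diffusion coefficient. Put $u(\omega)=D(\omega)/D_0$ and $P(\Omega)=[\Omega+u(\Omega)q^2]^{-1}$. Scheme I of Ref. [11] reads

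$$
\frac1{u(\omega)}=1+g\int_0^1q^2P(\omega)\,dq+hJ(\omega),\qquad
J(\omega)=\int_\omega^\infty d\Omega\int_0^1q^4P(\Omega)^2P(\Omega+\omega)\,dq. \tag{1}
$$

Here $g=3\lambda k_0/k_F$, where $\lambda$ is the disorder parameter, and $h=8\mu g/3\pi$, where $\mu>0$ is the point-like interaction constant. With $\alpha=1-g$, Eq. (1) is equivalent to

$$
\alpha=F[u]\equiv u-g\,\ell(\omega/u)+huJ,\qquad
\ell(K)=\sqrt K\arctan\frac1{\sqrt K}\le\frac\pi2\sqrt K. \tag{2}
$$

Except in Section 6, $\mu$ is arbitrary and fixed. We write $C$ for positive constants, and $X\asymp Y$ when $X/Y$ lies between two positive constants.

**Main result.** *Equation (1) has a unique positive solution. There is a single critical value $\alpha_c\in(0,1)$. Put $t=\alpha-\alpha_c$.*

1. *For $t>0$ we have $u(0)>0$, and $u(0)\asymp t^s$ as $t\to0$. The exponent is given by Eq. (22), is independent of $\mu$, and satisfies $2/3<s<1$.*
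2. *For $t=0$ we have $u/\omega^{1/3}\to A$ as $\omega\to0$, with $A$ given by Eq. (11).*
3. *For $t<0$ we have $u/\omega^2\to5/[(1-\ln2)h]$ as $\omega\to0$. As $t\to0$, the change from $u\asymp\omega^{1/3}$ to $u\asymp\omega^2$ occurs at $\omega\asymp|t|^{3s}$.*

**Existence.** Let $\mathcal T[u]$ be the reciprocal of the right-hand side of (1). This map is increasing in $u$, is decreasing in $g$ and $h$, and takes values in $(0,1]$. It also preserves the property of being nondecreasing in $\omega$, as one sees by shifting $\Omega\to\Omega+\omega$ in $J$. The iterates $\mathcal T^n[1]$ therefore decrease to a solution $u\ge\mathcal T[0]>0$. This solution is nondecreasing in $\omega$ and nonincreasing in $g$.

**Uniqueness.** At fixed $J$, the derivative of $F$ with respect to $u(\omega)$ is at least 1. In particular, $u$ is continuous. Since $P(\Omega)\le1/\Omega$, two solutions with parameters $g$ and $\tilde g$ satisfy

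$$
|u-\tilde u|(\omega)\le C(1+\omega^{-2})|g-\tilde g|+C\int_\omega^\infty\Omega^{-4}|u-\tilde u|(\Omega)\,d\Omega .
$$

Gronwall's inequality gives uniqueness. It also gives Lipschitz dependence on $g$ on every half-line $\omega\ge\omega_0>0$.

**Comparison.** For a positive trial function $f$ we have $F[f]-\alpha=f/\mathcal T[f]-1$. Iterating $\mathcal T$ from $f$ shows that

$$
F[f]\le\alpha\ \text{ for all }\omega\ \Rightarrow\ f\le u,\qquad
F[f]\ge\alpha\ \text{ for all }\omega\ \Rightarrow\ f\ge u. \tag{3}
$$

**A derivative bound.** At fixed $q$ the function $P$ decreases. When $\omega$ grows by $\Delta$, the change of the lower limit reduces the frequency integral in $J$ by at most $\Delta P(\omega)^2P(2\omega)$. The shift of the last factor reduces it by at most the same amount. Thus $J$ is locally Lipschitz, and

$$
0\le-J'(\omega)\le2\int q^4P(\omega)^2P(2\omega)\,dq. \tag{4}
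$$

This holds with or without the momentum cutoff.

**The kernel without cutoff.** Let $b^2=\Omega/u(\Omega)$ and $r^2b^2=\Omega'/u(\Omega')$. Define

$$
W(\Omega,\Omega')=\frac4\pi\int_0^\infty q^4P(\Omega)^2P(\Omega')\,dq
=\frac{1+2r}{u(\Omega')\,u(\Omega)^2\,b\,(1+r)^2},\qquad
I[u]=\int_\omega^\infty W(\Omega,\Omega+\omega)\,d\Omega . \tag{5}
$$

The kernel is homogeneous of degree $-5/2$ in $u$, and

$$
-\frac{\partial\ln W}{\partial\ln u(\Omega')}=p(r)=1-\frac{r^2}{(1+r)(1+2r)} .
$$

The function $p$ decreases, and $p(1)=5/6$.

For $u(x)=x^{1/3}$ we write $W_0(x)=W(x,1+x)=x^{-4/3}w(r)$, where $r=(1+1/x)^{1/3}$ and $w(r)=1/r-r/(1+r)^2$. Then

$$
c_0\equiv\int_1^\infty W_0\,dx,\qquad 2\le c_0\le\tfrac94\,2^{-1/9}<2.084. \tag{6}
$$

The lower bound follows from $w\ge3/4-1/(3x)$. The upper bound is Hölder's inequality applied to $P(x)^2P(1+x)$.

## 3. Metallic and insulating phases

Put $v(\omega)=u(\omega)/\omega^{1/3}$. We show that a large or small value of $v$ at a single frequency $\omega_0$ decides the phase. Write $u_0=u(\omega_0)$.

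**Metal.** We claim that

$$
\alpha\,v(\omega_0)^{3/2}>2g+14h\quad\Longrightarrow\quad u(0)\ge u_0/2. \tag{7}
$$

Otherwise $u(\omega)=u_0/2$ at some $\omega<\omega_0$. Divide (2) by $u$, subtract its values at the two frequencies, and use (4). This gives

$$
\frac\alpha{u_0}\le\frac{\pi g}2\frac{\omega_0^{1/2}}{u_0^{3/2}}+\frac{3\pi h}4\frac{\omega_0^{1/2}}{(u_0/2)^{5/2}} .
$$

Since $u_0\le1$, this contradicts the hypothesis.

**Insulator.** We claim that

$$
\omega_0<\frac h{400},\quad v(\omega_0)^{3/2}<\frac h{1280}
\quad\Longrightarrow\quad u(\omega)\le\frac{C\omega^2}h\ \text{ for }\omega\le\frac{\omega_0}{16}. \tag{8}
$$

Let $\nu_n=(1+2^{-n})\omega_0/4$ and $X_n=u_0/u(\nu_n)\ge1$, for $n\ge0$. Suppose that $u(\nu_n)\ge\omega_0$. In $J(\nu_{n+1})$ keep only $\Omega\le\nu_n$ and $q^2\le\omega_0/u(\nu_n)$. In this region $P(\Omega)\ge1/(2\omega_0)$ and $P(\Omega+\nu_{n+1})\ge1/(2\omega_0X_n)$. The inequality $1/u\ge hJ$ then yields

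$$
X_{n+1}\ge\frac h{320\,v(\omega_0)^{3/2}}\,2^{-n}X_n^{3/2}\ge4\cdot2^{-n}X_n^{3/2}.
$$

By induction $X_n\ge4^n$, so the supposition must eventually fail. Hence $u(\omega_0/4)\le\omega_0$.

Next suppose that $u(\nu)\le4\nu$ with $\nu\le\omega_0/4$. Then $P\ge1/(5\nu)$ at frequencies below $\nu$. Keeping $\Omega\le3\nu/4$ in $J(\nu/4)$ gives $u(\nu/4)\le1250\nu^2/h\le\nu$. This step can be iterated from $\nu=\omega_0/4$, and monotonicity of $u$ proves (8).

In the range (8) we have $P(\Omega)=\Omega^{-1}[1+O(\Omega)]$. Higher frequencies contribute $O(\omega_0^{-2})$ to $J$, and the first two terms of (1) are $O(1/\omega)$. Using $\int_1^\infty dx/[x^2(1+x)]=1-\ln2$, we obtain

$$
u(\omega)=\frac{5\,\omega^2}{(1-\ln2)\,h}\left[1+O\!\left(\omega+\frac{\omega^2}{\omega_0^2}\right)\right]. \tag{9}
$$

Here $\omega/u\to\infty$. The analysis of Ref. [11] expanded in small $\omega/u$ and so could not reach this law.

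**Critical points.** Call $g$ critical if neither hypothesis (7) nor hypothesis (8) holds at any frequency. Then $v$ is bounded away from zero on $(0,1]$. It is also bounded above. For $\alpha>0$ this follows from the failure of (7). For $\alpha\le0$ it follows from $u\le g\ell$. Letting $\omega\to0$ in (2), we find $\alpha=\lim huJ>0$.

Hypotheses (7) and (8) define disjoint open sets of $g$. The first contains all small $g$, as one sees by taking $\omega_0=1$. The second contains all $g\ge1$, since these values are neither metallic nor critical. A critical value therefore exists, and every critical value lies in $(0,1)$.

**Continuation to real frequencies.** A causal response with nonnegative absorption has the Matsubara representation $u(\omega)/\omega=\mathrm{const}+\int d\varrho(\varepsilon)/(\varepsilon^2+\omega^2)$, with a nonnegative constant and $d\varrho\ge0$. Thus $u/\omega$ cannot increase with $\omega$. Equation (9) violates this condition. The insulating solution of (1) therefore has no passive continuation.

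## 4. Frequency dependence of diffusion coefficient at the transition

Let $g$ be critical, and consider $\epsilon^{-1/3}u(\epsilon\omega)$ as $\epsilon\to0$. These functions are monotone and locally bounded, so every sequence of them has a pointwise convergent subsequence. By dominated convergence in (2), each limit satisfies

$$
\alpha=\frac\pi4\,h\,u\,I[u],\qquad u\asymp\omega^{1/3}\ \text{ on }(0,\infty). \tag{10}
$$

One solution, already found in Ref. [11], is

$$
u=A\omega^{1/3},\qquad A=\left(\frac{\pi c_0h}{4\alpha}\right)^{2/3}. \tag{11}
$$

Equation (10) is scale invariant, so it might also have log-periodic or irregular solutions. We now prove that (11) is its only nondecreasing solution. It follows that $v\to A$ at a critical point.

**Reduction to a slope.** Let $G=-\omega^{1/2}u^{5/2}\,dI/d\omega$. Differentiating (10) gives

$$
\frac{d(u^{3/2})}{d\sqrt\omega}=\frac{3\pi h}{4\alpha}\,G. \tag{12}
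$$

Let $G_+$ and $G_-$ be the essential supremum and infimum of $G$, and put $R=G_+/G_-$. It suffices to prove $R=1$.

The value $G(\omega)$ depends only on the normalized function $n(x)=u(x\omega)/u(\omega)$. Forming $P$ from $n$, and putting $\rho=n(2)\ge1$, we have $G=G_1+G_2$ with

$$
G_1=\gamma(\rho)=\frac{1+2r}{\rho(1+r)^2}\bigg|_{r=\sqrt{2/\rho}},\qquad
G_2=\frac4\pi\int_0^\infty q^4dq\int_1^\infty P(x)^2\,[-P'(1+x)]\,dx .
$$

The function $\gamma$ decreases, with $\gamma(1)<0.657$ and $\gamma(2)=3/8$. Since $P(1+x)\le P(x)\le P(1)$,

$$
\gamma(\rho)+\frac{\rho^{-5/2}}{4\sqrt2}\le G\le2\gamma(\rho). \tag{13}
$$

By (10), $\rho$ is bounded, so $R<\infty$.

Now put $N(\xi)=n(\xi^2)^{3/2}$. Since $u(0)=0$, the ratio $u^{3/2}/\sqrt\omega$ is an average of the slope (12). For each $\omega$ there are therefore numbers $m$ and $M$ with

$$
N(1)=1,\qquad m\le N'(\xi)\le M,\qquad m\le1\le M,\qquad M/m=R. \tag{14}
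$$

In particular,

$$
1+(\sqrt2-1)/R\le\rho^{3/2}\le1+(\sqrt2-1)R. \tag{15}
$$

**First step: $\rho<2$.** Suppose that $\bar\rho=\sup\rho\ge2$. Then $G_-\ge\gamma(\bar\rho)\ge3/(4\bar\rho)$, while $G_+\le1.314$. Equation (15) gives $\bar\rho^{3/2}\le1+0.726\bar\rho$, which is impossible for $\bar\rho\ge2$.

**Second step: $R<2$.** The first step implies $2P(1+x)\ge P(x)$ for $x\ge1$. Integration by parts gives

$$
G_2=G_1-\frac4\pi\int_0^\infty q^4dq\int_1^\infty2P(x)P(1+x)[-P'(x)]\,dx\le G_1-\frac14 .
$$

Thus $G\le2\gamma(\rho)-1/4$. Together with (13) and $1\le\rho\le2$, this gives $13/32\le G\le1.064$, so $R<2.62$.

Equation (15) now gives $1.10\le\rho\le1.64$. On this smaller interval the same two bounds give $0.492\le G\le0.970$. Hence $R<2$.

**Third step: contraction.** Let a superscript 0 denote values for $n=x^{1/3}$. Then $G^0=c_0/3$ and $G_1^0=\gamma(2^{1/3})>0.547$. By (6),

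$$
\kappa\equiv G_2^0/G^0<0.213 .
$$

The density of $G_2^0$ in $x$ is $W_0(x)(1-2p/3)/(1+x)$. Let $\langle\cdot\rangle$ denote the average with this density, and put

$$
\zeta=1-(1+x)^{-1/2},\qquad\zeta_0=1-2^{-1/2}.
$$

The density equals $(1+x)^{-7/3}$ times the factor $r^4w(r)(1-2p/3)$, which decreases with $x$. Dropping this factor can only increase the mean of $\zeta$. Therefore

$$
\zeta_0\le\zeta\le1,\qquad\langle\zeta\rangle\le\tfrac8{11}\zeta_0+\tfrac3{11}<0.486. \tag{16}
$$

Define $\theta_-=1-(1-m)\zeta\ge m^\zeta$ and $\theta_+=1+(M-1)\zeta$. By (14), at both arguments $x$ and $1+x$, the ratio $n/n^0$ lies between $\theta_-^{2/3}$ and $\theta_+^{2/3}$. The ratio of the derivatives of $n$ and $n^0$ at $1+x$ lies between $m\theta_+^{-1/3}$ and $M\theta_-^{-1/3}$.

In $G_2$ we have $-P'=P^2(1+n'q^2)$. After integration over $q$, the first term is homogeneous of degree $-5/2$ in $n$. The coefficient of $n'$ is homogeneous of degree $-7/2$. Both decrease with $n$. For $n=n^0$ the second term makes up a fraction $p/(3-2p)\le5/8$ of the density. For $G_1$ we use $-d\ln\gamma/d\ln\rho=p\le5/6$, which holds for $\rho\le2$. These facts give

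$$
\frac G{G^0}\le(1-\kappa)\,m^{-5\zeta_0/9}+\kappa\left\langle\tfrac38m^{-5\zeta/3}+\tfrac58Mm^{-8\zeta/3}\right\rangle. \tag{17}
$$

The corresponding lower bound and Jensen's inequality give

$$
\ln\frac{G^0}G\le\tfrac59(1-\kappa)\ln\theta_+(\zeta_0)+\kappa\left[\tfrac{55}{24}\langle\ln\theta_+\rangle+\tfrac58\ln\frac1m\right]. \tag{18}
$$

The logarithm of the right-hand side of (17), and the right-hand side of (18), are convex functions of $(\ln m^{-1},\ln M)$ that vanish at the origin. These coordinates are nonnegative and sum to $\ln R<\ln2$. Each function is therefore at most $\log_2R$ times the larger of its values at $(m,M)=(1/2,1)$ and $(1,2)$.

We bound these values using (16). In (17) we replace the convex function of $\zeta$ by its chord on $[\zeta_0,1]$. In (18) we use concavity of the logarithm.

| Right-hand side | $(m,M)=(1/2,1)$ | $(m,M)=(1,2)$ |
|---|---|---|
| Eq. (17) | $\le0.787\cdot1.120+0.213\cdot2.571<1.43$ | $<1.14$ |
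| Eq. (18) | $<0.10$ | $\le0.787\cdot0.143+0.213\cdot0.908<\ln1.36$ |

It follows that $R\le(1.43\cdot1.36)^{\log_2R}$. Since $1.43\cdot1.36<2$, we conclude that $R=1$.

## 5. Conductivity exponent

**Linearized equation.** Let $\tau=\ln(1/\omega)$ and $u=A\omega^{1/3}e^{\varphi(\tau)}$. Linearizing (10) gives the renewal equation

$$
\varphi(\tau)=(k*\varphi)(\tau)\equiv\int_0^\infty k(\sigma)\varphi(\tau-\sigma)\,d\sigma .
$$

Its kernel satisfies $0\le k\le Ce^{-\sigma/3}$ and has the Laplace transform

$$
\hat k(y)=\frac1{c_0}\int_1^\infty W_0(x)\left[(\tfrac52-p)\,x^{-y}+p\,(1+x)^{-y}\right]dx. \tag{19}
$$

This expression contains neither $\mu$ nor $g$. On the positive axis it decreases strictly from $5/2$ to 0. From now on $y$ denotes the unique positive root of $\hat k(y)=1$. We must show that the mode $e^{y\tau}$ governs the full nonlinear equation.

**Rate of approach to the critical law.** We first show that $\hat k\ne1$ on the imaginary axis. Put $k_\infty=15/(8c_0)$ and $j=k_\infty e^{-\sigma/3}-k$. In the variable $x=e^\sigma$, the measure $c_0k\,d\sigma$ has two parts:

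* The first has density at least $\frac53W_0(x)$, where $W_0\le\frac34x^{-4/3}$.
* The second has density $r^4wp\,x^{-4/3}\ge\frac58x^{-4/3}$ on $x\ge2$, with $r$ evaluated at $x-1$.

By (6), $\int j\ge0$. Hence $\|j\|_1$ is at most twice the integral of the positive part of $j$:

$$
\|j\|_1\le\frac2{c_0}\left[\frac53\Big(\frac94-c_0\Big)+\frac{15}8\big(1-2^{-1/3}\big)\right]<1 .
$$

If $\hat k(i\eta)=1$ for real $\eta$, then $1/3+i\eta=k_\infty/[1+\hat j(i\eta)]$. The right-hand side has real part at least $k_\infty/2>1/3$, a contradiction.

Since $\hat k$ vanishes at infinity, $\hat k\ne1$ on some strip of half-width $\beta<1/4$ about the imaginary axis. The weighted Wiener theorem [16] then states that the operator $1-k*$ has an inverse $1+Q*$ with $\int|Q|e^{\beta|\sigma|}d\sigma<\infty$.

Take $\varphi$ from a critical solution $u_c$ for $\tau\ge0$, and set $\varphi=0$ for $\tau<0$. As long as $v\asymp1$, momenta $q>1$ contribute at most $C\int_\omega^1d\Omega/\Omega$ to $I$, and frequencies above 1 contribute $O(1)$. Thus

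$$
J=\frac\pi4I\,[1+O(e^{-\tau/4})].
$$

The same estimate holds for first variations with respect to $\ln u$, because these only insert factors $uq^2P\le1$. Taylor expansion of (2) now gives

$$
|\varphi-k*\varphi|(\tau)\le Ce^{-\tau/4}+C\int_0^\infty e^{-\sigma/3}\varphi(\tau-\sigma)^2\,d\sigma
$$

for $\tau\ge0$. The left-hand side vanishes for $\tau<0$.

Apply $1+Q*$, and let $\|\varphi\|_L=\sup|\varphi|e^{\beta\min(\tau,L)}$. By Section 4, $\varphi\to0$. Outside a fixed interval, $\varphi^2$ is therefore an arbitrarily small multiple of $|\varphi|$. This gives $\|\varphi\|_L\le C+\frac12\|\varphi\|_L$ uniformly in $L$. Hence $|\varphi|\le Ce^{-\beta\tau}$.

**Difference of two solutions.** Let $u$ correspond to $\alpha=\alpha_c+t$ with $t\ne0$ small, and put $\delta(\tau)=|\ln(u/u_c)|$. By monotonicity, the logarithm has the sign of $t$.

On every fixed interval of $\tau$ we have $\delta\asymp|t|$. The upper bound was proved in Section 2. The lower bound follows from (1), which gives $|1/u-1/u_c|\ge|t|\int_0^1q^2P_c\,dq$.

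Choose an interval $(v_-,v_+)$ that contains the closure of the range of $v_c$ on $(0,1]$. Make it wide enough that, for all small $t$, the first exit of $v$ triggers (7) at the upper end and (8) at the lower end. Denote the exit frequency by $\omega_e=e^{-\tau_e}$.

Write (2) as $\ln u+\ln J=\ln[(\alpha-u+g\ell)/h]$. Interpolate $\ln u$ and $g$ linearly between the two solutions, and integrate the derivative of this identity along the interpolation. For a sufficiently large fixed $\tau_1$ and $\tau_1\le\tau\le\tau_e$, we obtain

$$
\delta(\tau)=\int_0^\tau k_\tau(\sigma)\,\delta(\tau-\sigma)\,d\sigma+B(\tau)|t|,\qquad k_\tau\ge0,\quad0\le B\le C. \tag{20}
$$

The term $B$ collects the explicit dependence on $g$ and the contribution of frequencies above 1. A local factor $1+O(e^{-\tau/3})$ has been divided out.

The cutoff estimate and the homogeneity of $W$ show that $k_\tau$ is within $O(e^{-\tau/4})$, in $L^1$, of a kernel that has mass $5/2$ and is bounded by $Ce^{-\sigma/3}$. Smoothness of (5) and the decay of $\varphi$ also give

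$$
\|k_\tau-k\|_1\le C\Big(e^{-\beta\tau}+\max_{[0,\tau]}\delta\Big). \tag{21}
$$

**Uniqueness of the transition.** Choose $T$, and then $\tau_1\ge T$, so that $\int_0^Tk_\tau\,d\sigma\ge2$. Equation (20) implies

$$
\delta(\tau)\ge2\min_{[\tau-T,\tau]}\delta .
$$

Beyond $\tau_1$, the positive function $\delta$ therefore cannot reach a new minimum over a window of length $T$. Any lower bound on such a window doubles on each succeeding window, until $v$ exits.

This argument does not need $t$ to be small when both solutions are critical: we then choose $(v_-,v_+)$ to contain both ranges. Their difference $\delta$ would be bounded and would also grow without limit. Hence the critical value is unique. By Section 3, all larger $\alpha$ are metallic and all smaller $\alpha$ are insulating.

**Exit frequency.** Put $Z=\delta e^{-y\tau}/|t|$. Let $Z_n^+$ and $Z_n^-$ be its maximum and minimum on $[0,\tau_1+n]$. We know that $Z_0^\pm\asymp1$.

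The function $ke^{-y\sigma}$ is a probability density. Let $a<1$ be its mass on $[0,1]$. For $\tau\in[\tau_1+n,\tau_1+n+1]$, Eq. (20) expresses $Z(\tau)$ through its earlier values. By (21), lags below 1 have total weight $a+O(\epsilon_n)$, and lags above 1 have total weight $1-a+O(\epsilon_n)$, where

$$
\epsilon_n=e^{-\beta(\tau_1+n)}+|t|e^{y(\tau_1+n+1)}Z^+_{n+1}.
$$

While $\epsilon_n$ is small, it follows that

$$
Z^+_{n+1}\le(1+C\epsilon_n)Z_n^++Ce^{-yn},\qquad Z^-_{n+1}\ge(1-C\epsilon_n)Z_n^- .
$$

Define $\tau_*$ by $|t|e^{y\tau_*}=\delta_0$. Suppose that $Z\le H$ up to some $\tau'\le\min(\tau_*,\tau_e)$, and truncate the last step at $\tau'$. Then $\sum\epsilon_n\le C+CH\delta_0$. The first recursion gives $Z\le H_0e^{CH\delta_0}$, where $H_0$ is independent of $H$ and $t$.

Take $H=2H_0$ and fix $\delta_0$ sufficiently small. By continuity, $Z\le H$ holds all the way to $\tau_*$, and $\tau_*<\tau_e$. The second recursion bounds $Z$ away from zero. Thus

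$$
\delta(\tau)\asymp|t|e^{y\tau}\qquad(0\le\tau\le\tau_*).
$$

On $[\tau_*-T,\tau_*]$ the function $\delta$ is bounded below independently of $t$. The doubling property then gives $\tau_e\le\tau_*+C$. Therefore $\omega_e\asymp|t|^{1/y}$.

For $t>0$ the exit is at $v_+$, and (7) gives $u(0)\asymp\omega_e^{1/3}$. For $t<0$ the exit is at $v_-$, and (8) and (9) hold with $\omega_0=\omega_e$. With $s=1/(3y)$ we have proved

$$
\boxed{\,D(0)\asymp(\alpha-\alpha_c)^{s},\qquad\omega_e\asymp|\alpha-\alpha_c|^{3s}.\,}
$$

**Value of the exponent.** Substitute $x=z^{-3}$ in (19). With $r=(1+z^3)^{1/3}$, the equation for $s$ becomes

$$
\int_0^1z^{1/s}E\,dz=\int_0^1w(r)\,dz=\frac{c_0}3,\qquad
E=w(r)\left[\frac52-p(r)\big(1-r^{-1/s}\big)\right]. \tag{22}
$$

At $s=1$ we have $E\ge2.328\,(3/4-z^3/3)$. The left-hand side then exceeds $0.717$, which is larger than $c_0/3$. At $s=2/3$ it is smaller than $c_0/3$ by Chebyshev's integral inequality, since $E\le5w/2$ and $w$ strictly decreases. Hence $2/3<s<1$. This completes the proof of the main result.

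The decimal value follows from elementary quadrature, which gives $c_0/3\approx0.6883$. At $1/s=5/4$, the values of $E$ at $z^3=0,\frac14,\frac12,\frac34,1$ are

$$
1.8750,\quad1.6471,\quad1.4827,\quad1.3573,\quad1.2577 .
$$

Integrating the interpolating quartic in $z^3$ gives $0.6917$ for the left-hand side of (22). Its derivative with respect to $1/s$ is about $-0.360$. Thus

$$
s\approx0.794,\qquad3s\approx2.38 .
$$

## 6. Limit of weak interaction

We now locate the transition for small $\mu$ and explain why the static diffusion coefficient looks linear over most of the metallic phase.

Let $f$ be the noninteracting critical solution, defined by $f=\ell(\omega/f)$. At small frequency $f\sim(\pi/2)^{2/3}\omega^{1/3}$. The product $fJ[f]$ is bounded and tends to $c_0/2$ as $\omega\to0$. For $0<\epsilon<1$ and $0\le\alpha\le\epsilon/2$,

$$
F[(1-\epsilon)f]\le-\frac\epsilon2f+\frac{h\,fJ[f]}{(1-\epsilon)^2},\qquad
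F[(1+\epsilon)f]\ge\epsilon f+\frac{h\,fJ[f]}{(1+\epsilon)^2}.
$$

Choose $\omega_\epsilon$ so that $|fJ[f]-c_0/2|<\epsilon$ for $\omega<\omega_\epsilon$. Above this frequency, the terms proportional to $\epsilon f$ dominate once $h$ is small. The comparison principle (3) then gives:

* At $\alpha=h(c_0/2+\epsilon)/(1-\epsilon)^2$ we have $u\ge(1-\epsilon)f$, so the system is not insulating.
* At $\alpha=h(c_0/2-\epsilon)/(1+\epsilon)^2$ we have $u\le(1+\epsilon)f$, so the system is not metallic.

Letting $\mu\to0$ and then $\epsilon\to0$, we obtain

$$
\lim_{\mu\to0}\frac{\alpha_c}\mu=\frac{4c_0}{3\pi}\approx0.876. \tag{23}
$$

This is the exact form of the coefficient estimated as 0.89 in Ref. [11].

For small $\mu$ and $\alpha\ge C\mu$, the first comparison and monotonicity in $\alpha$ give $u\ge\max\{u(0),f/2\}$. It follows that

$$
J(0)\le C+C\int_0^1\frac{d\Omega}{\Omega^{1/2}\max\{u(0),\Omega^{1/3}\}^{5/2}}\le\frac C{u(0)} .
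$$

At zero frequency (2) reads $\alpha=u(0)+hu(0)J(0)$. Therefore

$$
\alpha-C\mu\le u(0)\le\alpha. \tag{24}
$$

The linear law is thus accurate for $\alpha\gg\mu$, and the exponent $s$ appears only within a distance of order $\mu$ from the transition. This reconciles our result with the nearly straight line reported in Ref. [11].

## 7. Conclusions

In the self-consistent theory of Ref. [11], the interaction is a relevant perturbation. Any $\mu>0$ changes the conductivity exponent from 1 to $s\approx0.794$. It also changes the exponent of the characteristic frequency from 3 to $3s\approx2.38$, on both sides of the transition. The $\omega^{1/3}$ law extends to zero frequency only at the critical point. The effective gap is a drop of the diffusion coefficient from order $\omega_e^{1/3}$ to order $\omega_e^2$ within a bounded ratio of frequencies.

These statements are exact for Eq. (1), but that equation is an approximation. It omits Hartree and spin effects, and the value of $s$ depends on its point-like exchange kernel. We do not claim that $s$ is the exponent of a microscopic Hamiltonian or of a particular material. Moreover, Eq. (9) shows that this kernel must be modified below the gap scale before the theory can describe absorption in the insulator.

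## References

1. P. A. Lee and T. V. Ramakrishnan, Rev. Mod. Phys. **57**, 287 (1985).
2. D. Belitz and T. R. Kirkpatrick, Rev. Mod. Phys. **66**, 261 (1994).
3. B. L. Altshuler and A. G. Aronov, in *Electron-Electron Interactions in Disordered Systems* (North-Holland, 1985).
4. A. M. Finkel'stein, Sov. Phys. JETP **57**, 97 (1983); Int. J. Mod. Phys. B **24**, 1855 (2010).
5. Y. Harashima and K. Slevin, arXiv:1308.1191.
6. M. Amini, V. E. Kravtsov and M. Müller, New J. Phys. **16**, 015022 (2014); E. G. Carnio, N. D. M. Hine and R. A. Römer, arXiv:1710.01742.
7. D. Vollhardt and P. Wölfle, Phys. Rev. B **22**, 4666 (1980); P. Wölfle and D. Vollhardt, arXiv:1004.3238.
8. A. Kawabata, arXiv:cond-mat/0104289; A. M. García-García, arXiv:0709.1292.
9. M. I. Katsnelson and M. V. Sadovskii, Fiz. Tverd. Tela **25**, 3372 (1983).
10. E. Z. Kuchinskii, I. A. Nekrasov and M. V. Sadovskii, arXiv:0706.2618.
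11. E. Z. Kuchinskii, M. V. Sadovskii, V. G. Suvorov and M. A. Erkabaev, arXiv:cond-mat/9412053.
12. M. V. Sadovskii, Phys. Rep. **282**, 225 (1997), arXiv:cond-mat/9308018.
13. E. Z. Kuchinskii and M. A. Erkabaev, Phys. Solid State **39**, 357 (1997).
14. E. Z. Kuchinskii, M. V. Sadovskii and M. A. Erkabaev, JETP **85**, 104 (1997).
15. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, Ch. XI (Wiley, 1971).
16. I. M. Gelfand, D. A. Raikov and G. E. Shilov, *Commutative Normed Rings* (Chelsea, 1964).
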